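\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{{\mathbb R}}
\newcommand{\Sq}{{\mathcal S}}
\newcommand{\eps}{\varepsilon}

\title[Two-Layer Flow under a Rigid Lid]{Global Entropy Solutions to the Two-Layer Shallow Water Flow under a Rigid Lid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Smooth solutions of the Boussinesq two-layer shallow water equations under a rigid lid are known to stay below the Kelvin--Helmholtz threshold until they break. We prove that the flow can be continued below this threshold for all time after breaking. In a flat channel of arbitrary width and without net flow, a global entropy solution exists for all measurable data in the closed hyperbolic region. Vanishing layers and marginally stable shear are allowed. Entropy solutions are compact, and periodic ones in a uniform channel decay to their mean. Sills and net flow are treated for subcritical data under an explicit condition on the geometry. Finally, in a contraction, every entropy solution with an exchange-type far field converges in time average to the maximal exchange flow of Wood, Armi and Farmer.
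\end{abstract}
\maketitle

\noindent{\bf 2020 AMS Classification}: 35L65, 35L80, 35B40, 76B55, 76B70.

\section{Introduction}

We study two superposed fluids of slightly different densities, which fill a long channel of rectangular cross-section under a rigid lid. This is the basic model for internal bores, lock exchange, and the exchange of water through sea straits. In the hydrostatic and Boussinesq approximations, and in units where the reduced gravity equals $4$, the motion obeys
\begin{equation}\label{sys}
\left\{\begin{aligned}
&(Ah)_t+\big(AVh+Ac\,u(1-h^2)\big)_x=0,\\
&(cu)_t+\big(cVu+c^2h(1-u^2)+2Z\big)_x=0,
\end{aligned}\right.\qquad x\in\R,\ t>0.
\end{equation}
Here $A(x)>0$ is the cross-sectional area, $c(x)>0$ is the square root of the depth, and $Z(x)$ is the height of the mid-depth level. The mean velocity is $V=Q/A$, where the constant $Q$ is the net volume flux. The lower layer occupies the fraction $(1+h)/2$ of the depth. The velocities of the lower and upper layers are $V+cu(1-h)$ and $V-cu(1+h)$, so $2cu$ is the shear. We prescribe
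\begin{equation}\label{ini}
(h,u)|_{t=0}=U_0(x)=(h_0(x),u_0(x)).
\end{equation}
With $U=(h,u)^\top$, $F=u(1-h^2)$, $G=h(1-u^2)$ and $f=(F,G)^\top$, the system takes the form
\begin{equation}\label{compact}
U_t+VU_x+cf(U)_x=g(x,U),\qquad g=-(a_1F,\ a_2G+a_3u+a_4)^\top,
\end{equation}
where
\[
a_1=\frac{(Ac)'}{A},\qquad a_2=2c',\qquad a_3=\frac{(cV)'}{c},\qquad a_4=\frac{2Z'}{c}.
\]
The characteristic speeds are real in the square $\Sq=[-1,1]^2$. They are complex when $|h|<1<|u|$, which is the long-wave Kelvin--Helmholtz instability. On the sides $h=\pm1$ one layer is absent, and on the sides $u=\pm1$ the shear is marginally stable.

The stability criterion $|u|\le1$ goes back to Long \cite{Long}, and the characteristic structure was analysed by Ovsyannikov \cite{Ovs}. Milewski, Tabak, Turner, Rosales and Menzaque \cite{MTTRM} proved that an unforced flow in a uniform channel cannot reach the threshold without breaking first. Chumakova et al.\ \cite{Chu} mapped smooth solutions to solutions of the one-layer shallow water equations; see also \cite{Ovs,EP}. Smooth solutions for general density ratios were studied in \cite{GLS,BMil}. These results end when shocks form. Jump conditions for internal bores have been discussed extensively, for instance in \cite{JMT,BMei}. To our knowledge, however, existence beyond breaking was available only for Riemann data and, through the general theory \cite{BB}, for data of small total variation in the interior of $\Sq$. For larger data it was not known whether a global solution exists, or whether shock interactions must drive the flow into the elliptic region.

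A second question concerns contractions. Wood \cite{Wood} and Armi and Farmer \cite{AF} found the steady flow that carries the largest possible exchange between two basins. Without net flow, this solution lies on the degenerate side $u=1$ at every point \cite{Law}. Time-dependent exchange has been studied numerically and experimentally \cite{Hel}, but we know of no proof that the maximal flow attracts large disturbances.

The aim of this paper is to answer both questions for \eqref{sys}. Throughout, $A$, $c$ and $Z$ are locally absolutely continuous, so that $a_i\in L^1_{loc}(\R)$. Set
\[
s(y)=\tfrac12\big[(1+y)\ln(1+y)+(1-y)\ln(1-y)\big],\qquad \eta_*=s(h)+s(u).
\]
The function $\eta_*$ is a strictly convex entropy. It is the thermodynamic entropy of the two-lane exclusion processes in which fluxes of the same form arise \cite{PS,TV}. We call a pair $(\eta,q)$ of $C^2$ functions on the open square \emph{admissible} if
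\[
\nabla q=\nabla\eta\,Df\quad\text{and}\quad -C\nabla^2\eta_*\le\nabla^2\eta\le C\nabla^2\eta_*\ \text{ for some constant } C.
\]
By Lemma \ref{cont} below, $\eta$, $q$, $F\eta_h$ and $G\eta_u$ then extend continuously to $\Sq$.

\begin{definition}
A measurable function $U:\R\times(0,\infty)\to\Sq$ is an \emph{entropy solution} of \eqref{sys}--\eqref{ini} if
\begin{equation}\label{ent}
\iint \eta\varphi_t+(V\eta+cq)\varphi_x+(V'\eta+c'q+\nabla\eta\cdot g)\varphi\,dxdt+\int\eta(U_0)\varphi(x,0)\,dx\ge0
\end{equation}
for every admissible pair with $\eta$ convex and every $0\le\varphi\in C_c^\infty(\R\times[0,\infty))$. Unless $a_3=a_4=0$, we also require $U$ to take values in a compact subset of the open square.
\end{definition}

By mollification, \eqref{ent} extends to continuous, compactly supported $\varphi\ge0$ with integrable first derivatives. Taking $\eta=\pm h$ with the test function $A\varphi$, and $\eta=\pm u$ with $c\varphi$, we see that an entropy solution is a weak solution of \eqref{sys}--\eqref{ini}.

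We now state the results.

\begin{theorem}[arbitrary hyperbolic data]\label{T1}
Suppose that $Z$ and $cV$ are constant.
\begin{enumerate}
\item[(i)] For every measurable $U_0:\R\to\Sq$, problem \eqref{sys}--\eqref{ini} has a global entropy solution. In particular, $|h|\le1$ and $|u|\le1$ for all time.
\item[(ii)] Every sequence of entropy solutions has a subsequence that converges almost everywhere.
\item[(iii)] Let $A$ and $c$ be constant, and let $U_0$ be periodic with mean $\bar U$. Then an entropy solution with the same period exists, and every such solution satisfies $\operatorname*{ess\,lim}_{t\to\infty}U(\cdot,t)=\bar U$ in $L^2_{loc}(\R)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[sills and net flow]\label{T2}
Let $0<K_0<K<\arccos\frac13$. Suppose that
\begin{equation}\label{geom}
\ell(x):=\frac{3\cos K-1}{2}\,c(x)-|V(x)|>0,\qquad \int_\R\frac{\sum_{i=1}^4|a_i|}{\ell}\,dx<(K-K_0)\cos K.
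\end{equation}
Then for all measurable data with $|\arcsin h_0|+|\arcsin u_0|\le K_0$ there is a global entropy solution satisfying
\[
|\arcsin h|+|\arcsin u|\le K\quad\text{a.e.\ in }\R\times(0,\infty).
\]
\end{theorem}

For the third result we take a flat channel without net flow: $c=1$, $Z$ is constant and $Q=0$. We assume that $A$ is bounded and nonconstant, nonincreasing on $(-\infty,0]$ and nondecreasing on $[0,\infty)$, with $A(0)=1$. The maximal exchange flow is the steady solution
\begin{equation}\label{max}
u=1,\qquad h=\hat h(x):=-\operatorname{sgn}(x)\sqrt{1-1/A(x)}.
\end{equation}
Its exchange flux is $AF=1$. No state can carry more through the throat, because $|AF|\le A$.

\begin{theorem}[maximal exchange]\label{T3}
Let $U$ be any entropy solution in such a channel.
\begin{enumerate}
\item[(i)] Suppose that $u_0\to1$ and $h_0\to h_\pm$ as $x\to\pm\infty$, where $h_+\le\hat h(+\infty)$ and $h_-\ge\hat h(-\infty)$. Then
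\begin{equation}\label{mean}
\lim_{T\to\infty}\frac1T\int_0^T\!\!\int_\R\big[(h-\hat h)^2+(1-u)\big]\,|A'|\,dxdt=0.
\end{equation}
Moreover, $\frac1T\int_0^TAF\,dt\to1$ at every section $x$.
\item[(ii)] If $1-u_0\in L^1(\R)$ and $h_0-\hat h\in L^2(\R)$, then
\[
\int_0^T\!\!\int_{-T}^T\big[(h-\hat h)^2+(1-u)\big]\,|A'|\,dxdt\le C\ln T\qquad\text{for }T\ge2.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem \ref{T1} covers every flat channel without net flow, whatever its width, and its data fill the whole closed region of hyperbolicity. With net flow, steady solutions can have $|u|>1$ \cite{Law}, so some restriction on the geometry or the data is to be expected in Theorem \ref{T2}. No theorem above restricts the total variation of the data.
\end{remark}

\begin{remark}
Where $h=\pm1$ and $Q=0$, the channel contains one fluid at rest, and $u$ only records the velocity assigned to the absent layer. Thus $h_0=-\operatorname{sgn}x$, $u_0=1$ describes a lock exchange, and Theorem \ref{T3}(i) applies to every disturbance of it that vanishes at infinity. The value assigned to $u$ does affect the advancing fronts, and we make no claim about the large-time behavior for other far-field values of $u_0$.
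\end{remark}

\begin{remark}
Weak solutions of \eqref{sys} conserve the layer volumes and the circulation of the interface, as in the vortex sheet model of \cite{BMei}. Other closures at bores, such as those with entrainment \cite{JMT}, are not considered. Uniqueness is not asserted, and the convergence in Theorem \ref{T3} holds in time average.
\end{remark}

The central difficulty is compactness. Genuine nonlinearity fails on the diagonals of $\Sq$, and strict hyperbolicity fails on its whole boundary. The map of \cite{Chu} does not settle the matter: it is generically four-to-one, it sends $\partial\Sq$ to the vacuum, and it does not preserve the jump conditions. We use this map only to import the reduction theorem of Lions, Perthame and Souganidis \cite{LPS}. The oscillations it cannot detect are removed by $\eta_*$ on the boundary and by an explicit logarithmic entropy on the fibers. For Theorem \ref{T2} we bound the Riemann invariants by $x$-dependent control functions, a technique developed for nozzle flow by Tsuge \cite{Tsuge} and by Cao, Huang and Yuan \cite{CHY}. For Theorem \ref{T3} the usual relative entropy \cite{Daf,DiP} is infinite, since $s'(1)=\infty$. We instead take $\eta_*$ relative to $\hat h$ in the variable $h$ alone, and find that the geometric source term has a sign on all of $\Sq$.

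Section \ref{prelim} collects the entropies, and Section \ref{frame} establishes the compactness framework. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{P1}, \ref{P2} and \ref{P3}.

\section{Preliminaries and Formulation}\label{prelim}

The Jacobian of $f$ and its eigenvalues are
\[
Df=\begin{pmatrix}-2hu&1-h^2\\1-u^2&-2hu\end{pmatrix},\qquad \lambda_\pm=-2hu\pm\sqrt{(1-h^2)(1-u^2)}.
\]
Write $u=\sin\alpha$ and $h=\sin\beta$ with $|\alpha|,|\beta|\le\pi/2$. The Riemann invariants are $w=\alpha+\beta$ and $z=\alpha-\beta$, and
\begin{equation}\label{speeds}
\lambda_+=\tfrac12(3\cos w-\cos z),\qquad \lambda_-=-\tfrac12(3\cos z-\cos w).
\end{equation}
The equations for an entropy pair read
\begin{equation}\label{pair}
q_h=-2hu\,\eta_h+(1-u^2)\eta_u,\qquad q_u=(1-h^2)\eta_h-2hu\,\eta_u.
\end{equation}
They are invariant under the exchange of $h$ and $u$, and under the reflection
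\begin{equation}\label{refl}
(\eta,q)\longmapsto\big(\eta(h,-u),\,-q(h,-u)\big).
\end{equation}
Since $s'(y)=\operatorname{artanh}y$, we have $\nabla^2\eta_*=\operatorname{diag}\big((1-h^2)^{-1},(1-u^2)^{-1}\big)\ge I$. In particular, every polynomial pair is admissible.

\begin{lemma}\label{cont}
If $(\eta,q)$ is admissible, then
\begin{equation}\label{grad}
|\eta_h|\le C(1-h^2)^{-1/2},\qquad|\eta_u|\le C(1-u^2)^{-1/2},
\end{equation}
and $\eta$, $q$, $(1-h^2)\eta_h$, $(1-u^2)\eta_u$ extend continuously to $\Sq$.
\end{lemma}

\begin{proof}
Admissibility is equivalent to the bounds
\[
|\eta_{hh}|\le\frac{C}{1-h^2},\qquad|\eta_{uu}|\le\frac{C}{1-u^2},\qquad|\eta_{hu}|\le\frac{C}{\sqrt{(1-h^2)(1-u^2)}}.
\]
Integration from $(0,0)$ to $(h,0)$ and then to $(h,u)$ gives the first bound in \eqref{grad}, and the second is symmetric. By these bounds and \eqref{pair}, each of the four functions has $h$-derivative $O((1-h^2)^{-1/2})$ and $u$-derivative $O((1-u^2)^{-1/2})$. Hence each is Lipschitz in $(\alpha,\beta)$.
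\end{proof}

We next list the admissible pairs that will be needed. Put
\[
\kappa=hu,\qquad\sigma=h+u,\qquad k(y)=y-(1-y^2)s'(y).
\]
The function $k$ is odd, $k'(y)=2ys'(y)\ge0$, $k(1)=1$, and $0\le k(y)\le y$ on $[0,1]$. Substitution in \eqref{pair} shows that
\begin{equation}\label{basic}
(\eta_*,q_*),\qquad(\kappa,q_\kappa),\qquad\big(\sigma,(1-\kappa)\sigma\big)
\end{equation}
are entropy pairs, where
\[
q_*=Fs'(h)-hk(u),\qquad q_\kappa=\tfrac12(h^2+u^2-3h^2u^2).
\]

The map to one-layer shallow water \cite{Chu} is
\[
\Phi(h,u)=(\rho,v)=\big(4(1-h^2)(1-u^2),\,-2hu\big).
\]
It satisfies $\nabla\rho\,Df=v\nabla\rho+\rho\nabla v$ and $\nabla v\,Df=\frac14\nabla\rho+v\nabla v$. Therefore every entropy pair of the isentropic Euler equations with pressure $\rho^2/8$, written in the variables $(\rho,v)$, gives a solution of \eqref{pair} when composed with $\Phi$. The weak entropy pairs of that system are \cite{LPS}
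\begin{equation}\label{weak}
\begin{aligned}
\eta^\psi&=\rho\int_{-1}^1\psi(v+\sqrt\rho\,\tau)\sqrt{1-\tau^2}\,d\tau,\\
q^\psi&=\rho\int_{-1}^1\big(v+\tfrac12\sqrt\rho\,\tau\big)\psi(v+\sqrt\rho\,\tau)\sqrt{1-\tau^2}\,d\tau.
\end{aligned}
\end{equation}
If $\psi$ is a polynomial, the odd powers of $\sqrt\rho$ integrate to zero. Then $(\eta^\psi,q^\psi)\circ\Phi$ is a polynomial pair, hence admissible.

The last pair distinguishes points with the same image under $\Phi$.

\begin{lemma}\label{odd}
There is an admissible pair $(\eta_1,q_1)$ such that, wherever $\kappa>-1$ in $\Sq$,
\begin{equation}\label{oddid}
q_1-(1-\kappa)\eta_1=-(1+\kappa)^3\,\omega\Big(\frac{\sigma}{1+\kappa}\Big),\qquad\omega(y)=k(y)-\tfrac23y^3.
\end{equation}
The function $\omega$ is strictly increasing on $[-1,1]$.
\end{lemma}

\begin{proof}
Let $R(y)=y+(1-y^2)s'(y)$. Then $R'=2-2ys'$ and $(1-y^2)R'+2yR=2$. By the last identity,
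\[
\eta=R(h)(1-u^2),\qquad q=-2\kappa\eta+2u-\tfrac23u^3
\]
satisfy \eqref{pair}. This pair is admissible, because $R$ is bounded, $|R'|\le C(1-y^2)^{-1/2}$ and $|R''|\le C(1-y^2)^{-1}$. Subtract it, and the pair obtained by exchanging $h$ and $u$, from $2(\sigma,(1-\kappa)\sigma)$. Since $h^3+u^3=\sigma^3-3\kappa\sigma$, the result is
\[
\eta_1=(1+\kappa)\sigma-(1-h^2)(1-u^2)\big(s'(h)+s'(u)\big),\qquad q_1=-2\kappa\eta_1+\tfrac23\sigma^3.
\]
In the open square put $y=\sigma/(1+\kappa)$. Then $(1-h^2)(1-u^2)=(1+\kappa)^2(1-y^2)$, and $s'(h)+s'(u)=s'(y)$ by the addition formula for $\tanh$. Hence $\eta_1=(1+\kappa)^2k(y)$, which gives \eqref{oddid}. The identity extends to the boundary by continuity. Finally, $\omega'(y)=2y(s'(y)-y)>0$ for $0<|y|<1$.
\end{proof}

\section{Compactness Framework}\label{frame}

For a function $\theta$ write $\Delta\theta=\theta(U)-\theta(\tilde U)$. Tartar's commutation relation \cite{Tar} for a probability measure $\nu$ and two pairs $(\eta,q)$, $(\bar\eta,\bar q)$ can be written as
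\begin{equation}\label{comm}
\iint\big(\Delta\eta\,\Delta\bar q-\Delta\bar\eta\,\Delta q\big)\,d\nu(U)\,d\nu(\tilde U)=0.
\end{equation}
We quote two known results. The first is the case $\gamma=2$ of the reduction theorem in \cite{LPS}; see also \cite{CL}.

\begin{lemma}[Lions--Perthame--Souganidis]\label{LPS}
Suppose that a compactly supported probability measure on $\{(\rho,v):\rho\ge0\}$ satisfies the commutation relation for any two pairs \eqref{weak} with continuous $\psi$. Then it is either a Dirac mass or supported in $\{\rho=0\}$.
\end{lemma}

\begin{lemma}[Murat \cite{Mur}; see also \cite{Tar}]\label{murat}
Suppose that a sequence is bounded in $W^{-1,\infty}_{loc}$, and is the sum of a sequence precompact in $H^{-1}_{loc}$ and a sequence of locally uniformly bounded measures. Then it is precompact in $H^{-1}_{loc}$.
\end{lemma}

\begin{theorem}\label{framework}
Let $U^n$ be measurable functions from an open set of the $(x,t)$-plane into $\Sq$. Let $V_n\to V$ and $c_n\to c$ locally uniformly. Suppose that, for every admissible pair,
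\begin{equation}\label{H-1}
\eta(U^n)_t+\big(V_n\eta(U^n)+c_nq(U^n)\big)_x\quad\text{is precompact in }H^{-1}_{loc}.
\end{equation}
Then a subsequence of $U^n$ converges almost everywhere.
\end{theorem}

\begin{proof}
Pass to a subsequence that generates a Young measure $\nu_{x,t}$. For two admissible pairs,
\[
\eta(V_n\bar\eta+c_n\bar q)-\bar\eta(V_n\eta+c_nq)=c_n(\eta\bar q-\bar\eta q).
\]
Since $c>0$, the div-curl lemma \cite{Tar} gives \eqref{comm} for almost every $(x,t)$. Consider the countable family consisting of the pairs \eqref{basic}, the pair $(\eta_1,q_1)$, their reflections \eqref{refl}, and the pairs $(\eta^\psi,q^\psi)\circ\Phi$ with $\psi$ a monomial. Outside one null set, $\nu=\nu_{x,t}$ satisfies \eqref{comm} for any two members of this family. It suffices to show that every such $\nu$ is a Dirac mass.

\textbf{Step 1. Reduction of the image measure.} By linearity and the Weierstrass theorem, the image of $\nu$ under $\Phi$ satisfies the hypothesis of Lemma \ref{LPS}. Hence either $\kappa=-v/2$ is constant $\nu$-a.e., or $\nu$ is supported in $\partial\Sq$.

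\textbf{Step 2. The boundary.} Suppose that $\nu$ is supported in $\partial\Sq$. On each of the four sides,
\[
q_\kappa=\tfrac12-\kappa^2,\qquad\eta_*=s(\kappa)+\ln2,\qquad q_*=-k(\kappa).
\]
Up to constants, these are the flux and a strictly convex entropy pair of a Burgers equation for $\kappa$, so the classical scalar argument applies. Let $I$ be the interval between $\kappa(U)$ and $\kappa(\tilde U)$. Since $k'=2ys'$,
\begin{align*}
\Delta\kappa\,\Delta q_*-\Delta\eta_*\,\Delta q_\kappa&=-|I|\int_I2ys'(y)\,dy+\int_Is'(y)\,dy\int_I2y\,dy\\
&=-\int_I\!\int_I(y-\tilde y)\big(s'(y)-s'(\tilde y)\big)\,dy\,d\tilde y.
\end{align*}
This is negative unless $|I|=0$. By \eqref{comm}, $\kappa$ is constant $\nu$-a.e.\ in this case too.

\textbf{Step 3. The fibers.} We now know that $\kappa$ is constant. If $\kappa=-1$, then $U=\pm(1,-1)$ and $\sigma=0$. If $\kappa>-1$, put $y=\sigma/(1+\kappa)$ and apply \eqref{comm} to $(\sigma,(1-\kappa)\sigma)$ and $(\eta_1,q_1)$. By Lemma \ref{odd},
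\[
0=\iint\Delta\sigma\,\Delta\big(q_1-(1-\kappa)\eta_1\big)\,d\nu\,d\nu=-(1+\kappa)^4\iint\Delta y\,\Delta\omega(y)\,d\nu\,d\nu.
\]
As $\omega$ is strictly increasing, $y$ is constant. In both cases $h+u$ is constant $\nu$-a.e. The same argument with the reflected pairs shows that $h-u$ is constant. Thus $\nu$ is a Dirac mass.
\end{proof}

\begin{remark}
Step 3 cannot be dispensed with. In a uniform channel with $c=1$ and $V=0$, any pattern of jumps between the states $(h,u)$ and $(-u,-h)$, traveling with speed $1-hu$, is a weak solution. It conserves $\eta_*$, and $\Phi$ is constant on it.
\end{remark}

\section{Proof of Theorem \ref{T1}}\label{P1}

In this section $a_3=a_4=0$.

\subsection{Construction of approximate solutions}\label{constr}

For $n\ge2$ let $j_n$ be a standard nonnegative mollifier of width $1/n$, and let $\chi_n$ be the indicator function of $(-n,n)$. Extend $c|_{[-n,n]}$ and $V|_{[-n,n]}$ to $\R$ by their end values, and mollify with $j_n$. The resulting functions $c_n$ and $V_n$ converge to $c$ and $V$ in $W^{1,1}_{loc}$ and locally uniformly. Let $g_n$ be defined as $g$, with $a_i$ replaced by $a_{i,n}=(a_i\chi_n)*j_n$, and put $\eps_n=1/n$. We solve
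\begin{equation}\label{visc}
\left\{\begin{aligned}
&U_t+V_nU_x+c_nf(U)_x=g_n(x,U)+\eps_nU_{xx},\\
&U|_{t=0}=(1-\tfrac1n)(U_0\chi_n)*j_n.
\end{aligned}\right.
\end{equation}
This system is semilinear and parabolic. Its coefficients are smooth and constant near $x=\pm\infty$, and its data are in $C_c^\infty$. By the standard theory it has a local solution $U^n$, continuous in time with values in every $H^m(\R)$, which can be continued as long as it remains bounded. In particular, $U^n\to0$ as $|x|\to\infty$, locally uniformly in $t$.

\subsection{Global existence of approximate solutions}

We drop the superscript $n$. The functions $y=1\pm h$ satisfy
\[
y_t+(V_n-2c_nhu)y_x\pm(c_nu_x+a_{1,n}u)(1\mp h)\,y=\eps_ny_{xx},
\]
and the functions $y=1\pm u$ satisfy
\[
y_t+(V_n-2c_nhu)y_x\pm(c_nh_x+a_{2,n}h)(1\mp u)\,y=\eps_ny_{xx}.
\]
On each compact interval of existence, these are linear scalar equations with bounded coefficients, and $y\ge1/n$ initially. The maximum principle gives $y\ge e^{-Ct}/n>0$ there. Hence $U^n$ stays in the open square and exists for all time.

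\subsection{Convergence of approximate solutions}\label{conv}

For an admissible pair, evaluated at $U^n$, we have
\begin{equation}\label{bal}
\eta_t+(V_n\eta+c_nq)_x=\Gamma_n+\eps_n\eta_{xx}-\eps_nU_x^\top\nabla^2\eta\,U_x,
\end{equation}
where $\Gamma_n=V_n'\eta+c_n'q+\nabla\eta\cdot g_n$. By Lemma \ref{cont}, $\Gamma_n$ is a finite sum of products. In each product, one factor is a function of $x$ that converges in $L^1_{loc}$. The other is a fixed function, continuous on $\Sq$, evaluated at $U^n$.

\textbf{Step 1. Dissipation estimate.} Take $\eta=\eta_*$ in \eqref{bal}, multiply by a fixed nonnegative cut-off function, and move all derivatives onto it in the terms $\eta_t$, $(V_n\eta+c_nq)_x$ and $\eps_n\eta_{xx}$. This shows that
\[
\mathcal D_n=\eps_n\Big(\frac{h_x^2}{1-h^2}+\frac{u_x^2}{1-u^2}\Big)\quad\text{is bounded in }L^1_{loc}(\R\times[0,\infty)).
\]

\textbf{Step 2. $H^{-1}_{loc}$ compactness.} By admissibility and \eqref{grad},
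\[
|\eps_nU_x^\top\nabla^2\eta\,U_x|\le C\mathcal D_n,\qquad|\eps_n\eta_x|^2\le C\eps_n\mathcal D_n.
\]
So $\eps_n\eta_{xx}\to0$ in $H^{-1}_{loc}$, and the other two terms on the right of \eqref{bal} are bounded in $L^1_{loc}$. The left side is bounded in $W^{-1,\infty}_{loc}$. Lemma \ref{murat} yields \eqref{H-1}. By Theorem \ref{framework}, a subsequence converges almost everywhere to a function $U$ with values in $\Sq$.

\textbf{Step 3. Entropy inequality.} If $\eta$ is convex, the last term in \eqref{bal} is nonpositive. Along the subsequence, $\Gamma_n\to V'\eta+c'q+\nabla\eta\cdot g$ in $L^1_{loc}$, and $U^n(\cdot,0)\to U_0$ in $L^1_{loc}$. Multiplying \eqref{bal} by $\varphi\ge0$ and passing to the limit, we obtain \eqref{ent}. This proves (i).

\subsection{Compactness and decay of entropy solutions}

Let $U^n$ now be any sequence of entropy solutions. For an admissible pair put
\[
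M_n(\eta)=\eta_t+(V\eta+cq)_x-(V'\eta+c'q+\nabla\eta\cdot g),
\]
evaluated at $U^n$. By \eqref{ent}, $-M_n(\eta_*)$ is a nonnegative measure. Testing it with a fixed cut-off function shows that it is locally bounded, uniformly in $n$. For large $C$ both $C\eta_*\pm\eta$ are convex, so $|M_n(\eta)|\le-CM_n(\eta_*)$. Lemma \ref{murat} gives \eqref{H-1}, and Theorem \ref{framework} proves (ii).

For (iii) we may assume that the period is $1$. A periodic entropy solution is obtained by solving \eqref{visc} on the circle, without the factor $\chi_n$. For the decay we use the scaling argument of Chen and Frid \cite{CF}. If $U$ is a periodic entropy solution, then $\int_0^1U(x,t)\,dx=\bar U$ for a.e.\ $t$. Thus the entropy solutions $U(nx,nt)$ converge weakly to $\bar U$, and by (ii) they converge in $L^1_{loc}$. For $e(t)=\int_0^1\eta_*(U(x,t))\,dx$ this gives
\[
\frac1n\int_0^ne(t)\,dt\to\eta_*(\bar U).
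\]
By \eqref{ent}, $e$ is nonincreasing outside a null set, so $\operatorname*{ess\,lim}_{t\to\infty}e(t)=\eta_*(\bar U)$. Since $\eta_*-\frac12|U|^2$ is convex, Jensen's inequality yields
\[
\frac12\int_0^1|U(x,t)-\bar U|^2\,dx\le e(t)-\eta_*(\bar U).
\]
This proves (iii). \qed

\section{Proof of Theorem \ref{T2}}\label{P2}

The square is no longer invariant. Following \cite{Tsuge,CHY}, we use the definite signs of the characteristic speeds to absorb the source terms into control functions that are monotone in $x$.

\subsection{Construction of approximate solutions}

By \eqref{geom}, there is $\delta>0$ such that
\[
\mu:=\frac{\sum_i|a_i|}{\ell\cos K}\qquad\text{satisfies}\qquad\|\mu\|_{L^1}=K-K_0-2\delta.
\]
Take $c_n$ and $V_n$ as in Section \ref{constr}, and put $\ell_n=\frac12(3\cos K-1)c_n-|V_n|$. Since $V$ does not change sign, $\ell_n$ is the mollification of the corresponding extension of $\ell$. So it is smooth and positive. Define
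\[
a_{i,n}=\ell_n\Big[\Big(\frac{a_i\chi_n}{\ell}\Big)*j_n\Big],\qquad\mu_n=(\mu\chi_n)*j_n.
\]
Then $a_{i,n}\to a_i$ in $L^1_{loc}$, and
\begin{equation}\label{mun}
\sum_i|a_{i,n}|\le\ell_n\mu_n\cos K,\qquad\|\mu_n\|_{L^1}\le K-K_0-2\delta.
\end{equation}
Choose $0<\eps_n\le1/n$ so small that
\begin{equation}\label{epsn}
\eps_n\Big(\|\mu_n'\|_{L^\infty}+\frac{\|\mu_n\|_{L^\infty}^2}{\sin K_0}\Big)<\frac\delta n.
\end{equation}
Let $U^n$ solve \eqref{visc} with these coefficients. The set $\{|\alpha|+|\beta|\le K_0\}$ is convex in the variables $(h,u)$ and contains the origin. As $|\alpha|+|\beta|=\max(|w|,|z|)$, the approximate data satisfy $|w|,|z|\le K_0$.

\subsection{Uniform bound of approximate solutions}

In the open square, \eqref{visc} is equivalent to
\begin{equation}\label{wz}
\begin{aligned}
w_t+(V_n+c_n\lambda_+)w_x&=S_++\eps_nw_{xx}-\eps_n\frac{(w_x^2+z_x^2)\sin w+2w_xz_x\sin z}{2(\cos w+\cos z)},\\
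z_t+(V_n+c_n\lambda_-)z_x&=S_-+\eps_nz_{xx}-\eps_n\frac{(w_x^2+z_x^2)\sin z+2w_xz_x\sin w}{2(\cos w+\cos z)}.
\end{aligned}
\end{equation}
Here $S_\pm=g_{n,2}/\cos\alpha\pm g_{n,1}/\cos\beta$, and the fractions are $\alpha_x^2\tan\alpha\pm\beta_x^2\tan\beta$. Wherever $|w|,|z|\le K$, it follows from \eqref{speeds} and \eqref{mun} that
\begin{equation}\label{signs}
V_n+c_n\lambda_+\ge\ell_n,\qquad V_n+c_n\lambda_-\le-\ell_n,\qquad|S_\pm|\le\ell_n\mu_n,
\end{equation}
and that $2(\cos w+\cos z)>1$. For $0\le t\le n$ define the control functions
\[
\phi_+=K_0+\delta+\frac{\delta t}n+\int_{-\infty}^x\mu_n\,dy,\qquad\phi_-=K_0+\delta+\frac{\delta t}n+\int_x^{\infty}\mu_n\,dy.
\]
Both take values in $(K_0,K]$. We claim that
\begin{equation}\label{barrier}
|w|<\phi_+,\qquad|z|<\phi_-
\end{equation}
as long as the solution exists and $t\le n$.

The claim holds at $t=0$, and $U^n\to0$ as $|x|\to\infty$. If it fails, there is therefore a first time $t_*>0$ at which equality occurs at some point $x_*$. At that point $|w|,|z|\le K$. Suppose that $w=\phi_+$ there. Then
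\[
w_t\ge\delta/n,\qquad w_x=\mu_n,\qquad w_{xx}\le\mu_n',\qquad\sin w\ge\sin K_0.
\]
Completing the square in $z_x$ gives
\[
(w_x^2+z_x^2)\sin w+2w_xz_x\sin z\ge-\mu_n^2/\sin K_0.
\]
The first equation of \eqref{wz}, together with \eqref{signs}, now implies
\[
\frac\delta n+\ell_n\mu_n\le\ell_n\mu_n+\eps_n\Big(\mu_n'+\frac{\mu_n^2}{\sin K_0}\Big),
\]
which contradicts \eqref{epsn}. If $z=\phi_-$, then $z_x=-\mu_n$ and $(V_n+c_n\lambda_-)z_x\ge\ell_n\mu_n$, and the second equation leads to the same contradiction. The cases $-w=\phi_+$ and $-z=\phi_-$ follow because \eqref{wz} is unchanged when $(w,z,S_\pm)$ is replaced by $(-w,-z,-S_\pm)$. This proves \eqref{barrier}. Hence $U^n$ exists on $\R\times[0,n]$ and satisfies $|\alpha|+|\beta|\le K$.

\subsection{Convergence of approximate solutions}

All the $U^n$ take values in one compact subset of the open square, on which $\nabla\eta$ is continuous for each admissible $\eta$. Thus $\Gamma_n$ in \eqref{bal} has the same structure as before, although $a_3$ and $a_4$ are now present. The three steps of Section \ref{conv} apply on every strip $\R\times[0,T]$. A diagonal subsequence converges almost everywhere to an entropy solution with $|\alpha|+|\beta|\le K$. \qed

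\section{Proof of Theorem \ref{T3}}\label{P3}

Here $c=1$ and $V=0$. Write $p=1-u\in[0,2]$ and
\[
s(h|H)=s(h)-s(H)-s'(H)(h-H)\ge0.
\]
The profile $\hat h$ is nonincreasing and locally absolutely continuous, and $\sup|\hat h|<1$. Inequalities between distributions will include the initial terms, as in \eqref{ent}.

\subsection{The relative entropy inequality}

\textbf{Step 1. The reference state.} For part (ii) take $H=\hat h$ and $L=\infty$. For part (i) fix $L>0$ and $0<\delta<1-\sup|\hat h|$, and put
\[
h_+^\delta=\max(h_+,-1+\delta),\qquad h_-^\delta=\min(h_-,1-\delta).
\]
Then $h_+^\delta\le\hat h(L)\le0\le\hat h(-L)\le h_-^\delta$. We continue $\hat h$ outside $[-L,L]$ by rarefaction waves:
\[
H(x,t)=\begin{cases}
\min\big\{h_-^\delta,\ \max\{\hat h(-L),-\frac{x+L}{2(t+1)}\}\big\},&x<-L,\\[2pt]
\hat h(x),&|x|\le L,\\[2pt]
\max\big\{h_+^\delta,\ \min\{\hat h(L),-\frac{x-L}{2(t+1)}\}\big\},&x>L.
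\end{cases}
\]
In both parts $H$ is continuous and $\sup|H|<1$. The function $\Lambda=s'(H)$ is bounded, has locally integrable first derivatives, and satisfies $\Lambda_x\le0$. Using $A=(1-\hat h^2)^{-1}$, we find that almost everywhere
\begin{equation}\label{ref}
\Lambda_t=0,\quad A'=2A\hat h\Lambda_x\quad(|x|<L),\qquad\qquad\Lambda_t=2H\Lambda_x\quad(|x|>L).
\end{equation}

\textbf{Step 2. The inequality.} Since $q_*-Fs'(h)=-hk(u)$, inequality \eqref{ent} with the test function $A\varphi$ gives
\[
(A\eta_*)_t+(Aq_*)_x\le-A'hk(u).
\]
The first equation of \eqref{sys}, tested with $\Lambda\varphi$, gives
\[
(A\Lambda h)_t+(A\Lambda F)_x=A(\Lambda_th+\Lambda_xF).
\]
By the chain rule,
\[
\big(A(\Lambda H-s(H))\big)_t+(AH)_x=AH\Lambda_t+A'H+A(1-H^2)\Lambda_x.
\]
Subtracting the second relation from the first and adding the third, we obtain
\begin{equation}\label{rel}
E_t+J_x\le\mathcal R,
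\end{equation}
where
\begin{align*}
E&=A\big[s(h|H)+s(u)-\ln2\big],\qquad J=A\big[F(s'(h)-\Lambda)-hk(u)+H\big],\\
\mathcal R&=A'\big(H-hk(u)\big)-A\Lambda_t(h-H)-A\Lambda_x(F-1+H^2).
\end{align*}

\textbf{Step 3. The sign of the source.} For $|x|>L$, \eqref{ref} gives
\begin{equation}\label{outer}
\mathcal R=A'\big(H-hk(u)\big)+A\Lambda_x\big[(h-H)^2+p(1-h^2)\big]\le2|A'|.
\end{equation}
For $|x|<L$ it gives $\mathcal R=A\Lambda_xD$, where, with $k=k(u)$,
\[
D=1+\hat h^2-2\hat hhk-F=(\hat h-kh)^2+(1-k^2)h^2+p(1-h^2).
\]
If $u\ge0$, then $0\le k\le u$, so $1-k^2\ge p$ and $D\ge p$. Moreover,
\[
(h-\hat h)^2\le2(\hat h-kh)^2+2(1-k)^2h^2\le2D.
\]
If $u<0$, then $p>1$ and $D\ge1+\hat h^2-2|h||\hat h|\ge(1-|\hat h|)^2$, while $(h-\hat h)^2+p\le6$. In all cases, therefore,
\[
D\ge d_0\big[(h-\hat h)^2+p\big],\qquad d_0=\tfrac16(1-\sup|\hat h|)^2.
\]
By \eqref{ref}, $-A\Lambda_x\ge|A'|/2$ for $|x|<L$. Consequently
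\begin{equation}\label{inner}
\mathcal R\le-\frac{d_0}2|A'|\big[(h-\hat h)^2+p\big]\qquad\text{for }|x|<L.
\end{equation}

\subsection{Control of the shear deficit}

The quantity $E$ can be negative. We control its negative part through the conservation of $p$. Let
\[
\varpi(p)=p\big(1+\ln(2/p)\big)\quad(0<p\le2),\qquad\varpi(0)=0,\qquad\varpi(p)=2\quad(p>2).
\]
This function is continuous, nondecreasing and concave, and the formulas for $s$ and $k$ give
\[
0\le\ln2-s(u)\le\varpi(p),\qquad0\le1-k(u)\le\varpi(p),\qquad p\le\varpi(p).
\]
We also have
\[
\frac JA=\int_H^h(-2y)\big(s'(y)-\Lambda\big)\,dy-p(1-h^2)\big(s'(h)-\Lambda\big)+h\big(1-k(u)\big),
\]
and the integral is at most $2s(h|H)$ in absolute value. Hence there is a constant $M$, depending only on $\sup A$ and $\sup|\Lambda|$, such that
\begin{equation}\label{EJ}
E\ge As(h|H)-M\varpi(p),\qquad|J|\le2As(h|H)+M\varpi(p).
\end{equation}

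Define
\[
\Omega_T=\{t>0,\ |x|+2t<6T\},\qquad P(T)=\int_{-9T}^{9T}(1-u_0)\,dx.
\]
The second equation of \eqref{sys} reads $p_t-G_x=0$, and $|G|\le2p$. Test it with $\tilde\varphi=(1-(|x|+3t)/(9T))_+$. On the support of $\tilde\varphi$, which contains $\Omega_T$, we have $p\tilde\varphi_t-G\tilde\varphi_x\le-p/(9T)$. It follows that $\iint_{\Omega_T}p\le9TP(T)$. Since $|\Omega_T|=18T^2$, Jensen's inequality gives
\begin{equation}\label{jensen}
\iint_{\Omega_T}\varpi(p)\,dxdt\le18T^2\,\varpi\Big(\frac{P(T)}{2T}\Big).
\end{equation}

\subsection{Convergence to the maximal exchange flow}

Test \eqref{rel} with $\varphi=(1-(|x|+2t)/(6T))_+$. By \eqref{EJ},
\[
E\varphi_t+J\varphi_x\le\frac{M\varpi(p)}{2T}\qquad\text{in }\Omega_T.
\]
Also $E\le As(h|H)$, and $\varphi\ge\frac12$ when $|x|\le T$ and $t\le T$. Combining this with \eqref{outer}, \eqref{inner} and \eqref{jensen}, we arrive at
\begin{equation}\label{key}
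\begin{aligned}
\frac{d_0}4\int_0^T\!\!&\int_{|x|<\min(L,T)}\big[(h-\hat h)^2+p\big]\,|A'|\,dxdt\\
&\le9MT\,\varpi\Big(\frac{P(T)}{2T}\Big)+\int_{-6T}^{6T}A\,s\big(h_0|H(x,0)\big)\,dx+6T\int_{|x|>L}|A'|\,dx.
\end{aligned}
\end{equation}

\textbf{Step 1. Proof of (ii).} Here the last term is absent. Since $P$ is bounded, the first term on the right is $O(\ln T)$. The second is bounded, because $s(h_0|\hat h)\le C(h_0-\hat h)^2$. This proves (ii).

\textbf{Step 2. Proof of \eqref{mean}.} Now $P(T)/T\to0$, so the first term on the right of \eqref{key} is $o(T)$ for fixed $L$ and $\delta$. As $x\to\pm\infty$,
\[
s\big(h_0|H(x,0)\big)\to s(h_\pm|h_\pm^\delta)\le s(-1\,|\,{-1}+\delta)=\ln\frac2{2-\delta}\le\delta.
\]
Divide \eqref{key} by $T$. On $|x|>L$ use the bound $(h-\hat h)^2+p\le6$. We obtain
\[
\limsup_{T\to\infty}\frac1T\int_0^T\!\!\int_\R\big[(h-\hat h)^2+p\big]\,|A'|\,dxdt\le C\Big(\delta+\int_{|x|>L}|A'|\,dx\Big),
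\]
where $C$ depends only on $\sup A$. Since $A$ is bounded and monotone on each half-line, $A'\in L^1(\R)$. Letting $\delta\to0$ and $L\to\infty$ proves \eqref{mean}.

\textbf{Step 3. The exchange flux.} Put $W(x,T)=\int_0^TAF\,dt$. The first equation of \eqref{sys} gives $|W_x|\le2\sup A$ in the sense of distributions. So $W(\cdot,T)$ has a Lipschitz representative, with a constant independent of $T$, and this defines the time integral of the flux at every section. Let $I$ be a bounded interval with $\int_I|A'|\,dx>0$. Since $AF=1$ for the flow \eqref{max},
\[
|AF-1|\le(2|h-\hat h|+p)\sup A.
\]
By \eqref{mean} and the Cauchy--Schwarz inequality,
\[
\int_I\Big|\frac{W(x,T)}T-1\Big|\,|A'|\,dx\to0.
\]
The Lipschitz bound then gives $W(x,T)/T\to1$ for every $x$. \qed

\begin{thebibliography}{99}

\bibitem{AF} L. Armi and D. M. Farmer, Maximal two-layer exchange through a contraction with barotropic net flow, \emph{J. Fluid Mech.} 164 (1986), 27--51.

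\bibitem{BB} S. Bianchini and A. Bressan, Vanishing viscosity solutions of nonlinear hyperbolic systems, \emph{Ann. of Math.} 161 (2005), 223--342.

\bibitem{BMil} A. Boonkasame and P. Milewski, The stability of large-amplitude shallow interfacial non-Boussinesq flows, \emph{Stud. Appl. Math.} 128 (2012), 40--58.

\bibitem{BMei} Z. Borden and E. Meiburg, Circulation-based models for Boussinesq internal bores, \emph{J. Fluid Mech.} 726 (2013), R1.

\bibitem{CHY} W. Cao, F. Huang and D. Yuan, Global entropy solutions to the gas flow in general nozzle, \emph{SIAM J. Math. Anal.} 51 (2019), 3276--3297; arXiv:1903.04010.

\bibitem{CF} G.-Q. Chen and H. Frid, Decay of entropy solutions of nonlinear conservation laws, \emph{Arch. Ration. Mech. Anal.} 146 (1999), 95--127.

\bibitem{CL} G.-Q. Chen and P. G. LeFloch, Compressible Euler equations with general pressure law, \emph{Arch. Ration. Mech. Anal.} 153 (2000), 221--259.

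\bibitem{Chu} L. Chumakova, F. E. Menzaque, P. A. Milewski, R. R. Rosales, E. G. Tabak and C. V. Turner, Stability properties and nonlinear mappings of two and three-layer stratified flows, \emph{Stud. Appl. Math.} 122 (2009), 123--137.

\bibitem{Daf} C. M. Dafermos, The second law of thermodynamics and stability, \emph{Arch. Ration. Mech. Anal.} 70 (1979), 167--179.

\bibitem{DiP} R. J. DiPerna, Uniqueness of solutions to hyperbolic conservation laws, \emph{Indiana Univ. Math. J.} 28 (1979), 137--188.

\bibitem{EP} J. G. Esler and J. D. Pearce, Dispersive dam-break and lock-exchange flows in a two-layer fluid, \emph{J. Fluid Mech.} 667 (2011), 555--585.

\bibitem{GLS} P. Guyenne, D. Lannes and J.-C. Saut, Well-posedness of the Cauchy problem for models of large amplitude internal waves, \emph{Nonlinearity} 23 (2010), 237--275.

\bibitem{Hel} K. R. Helfrich, Time-dependent two-layer hydraulic exchange flows, \emph{J. Phys. Oceanogr.} 25 (1995), 359--373.

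\bibitem{JMT} T. Jacobson, P. A. Milewski and E. G. Tabak, Mixing closures for conservation laws in stratified flows, \emph{Stud. Appl. Math.} 121 (2008), 89--116.

\bibitem{Law} G. A. Lawrence, On the hydraulics of Boussinesq and non-Boussinesq two-layer flows, \emph{J. Fluid Mech.} 215 (1990), 457--480.

\bibitem{LPS} P.-L. Lions, B. Perthame and P. E. Souganidis, Existence and stability of entropy solutions for the hyperbolic systems of isentropic gas dynamics in Eulerian and Lagrangian coordinates, \emph{Comm. Pure Appl. Math.} 49 (1996), 599--638.

\bibitem{Long} R. R. Long, Long waves in a two-fluid system, \emph{J. Meteorol.} 13 (1956), 70--74.

\bibitem{MTTRM} P. Milewski, E. Tabak, C. Turner, R. Rosales and F. Menzaque, Nonlinear stability of two-layer flows, \emph{Commun. Math. Sci.} 2 (2004), 427--442.

\bibitem{Mur} F. Murat, L'injection du c\^one positif de $H^{-1}$ dans $W^{-1,q}$ est compacte pour tout $q<2$, \emph{J. Math. Pures Appl.} 60 (1981), 309--322.

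\bibitem{Ovs} L. V. Ovsyannikov, Two-layer ``shallow water'' model, \emph{J. Appl. Mech. Tech. Phys.} 20 (1979), 127--135.

\bibitem{PS} V. Popkov and G. M. Sch\"utz, Shocks and excitation dynamics in a driven diffusive two-channel system, \emph{J. Stat. Phys.} 112 (2003), 523--540.

\bibitem{Tar} L. Tartar, Compensated compactness and applications to partial differential equations, in \emph{Nonlinear Analysis and Mechanics: Heriot--Watt Symposium, Vol.~IV}, Pitman, 1979, 136--212.

\bibitem{TV} B. T\'oth and B. Valk\'o, Perturbation of singular equilibria of hyperbolic two-component systems: a universal hydrodynamic limit, \emph{Comm. Math. Phys.} 256 (2005), 111--157.

\bibitem{Tsuge} N. Tsuge, Existence of global solutions for unsteady isentropic gas flow in a Laval nozzle, \emph{Arch. Ration. Mech. Anal.} 205 (2012), 151--193.

\bibitem{Wood} I. R. Wood, A lock exchange flow, \emph{J. Fluid Mech.} 42 (1970), 671--687.

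\end{thebibliography}

\end{document}
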